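# Fitting ideals of inverse limits without compactness or surjectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu and Yin proved that Fitting ideals commute, up to closure, with inverse limits over $\mathcal O[[T_1,T_2,\dots]]$. They require a special compact coefficient ring $\mathcal O$, surjective transition maps and a finitely generated limit. We prove a limit formula over every surjective tower of Noetherian rings, compact or not, and over every profinite ring. It allows non-surjective transition maps (with vanishing $\varprojlim^1$ in the non-compact case) and limits that are not finitely generated. Over local rings we determine exactly when commutation holds. We also show that the closure in the Popescu–Yin theorem is necessary in general, and we remove it under a hypothesis weaker than theirs.

## 1. Introduction

All rings are commutative. Let $(R_i)_{i\in I}$ be an inverse system of rings over a directed set, with surjective transition maps. Let $(A_i)$ be a compatible inverse system of $R_i$-modules. Put
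$$R=\varprojlim R_i,\qquad \mathfrak a_i=\ker(R\to R_i),\qquad X=\varprojlim A_i,\qquad C_i=\operatorname{coker}(X\to A_i).$$
A basic problem in Iwasawa theory is to recover the Fitting ideals of $X$ from those of the $A_i$.

### 1.1. Previous results

The following three theorems assume that $R$ is compact, that the maps $A_j\to A_i$ are eventually surjective, and that $X$ is finitely generated.

* Greither and Kurihara [GK, Theorem 2.1] proved $\operatorname{Fitt}^0_R(X)=\varprojlim\operatorname{Fitt}^0_{R_n}(A_n)$ for torsion modules over one-variable equivariant Iwasawa algebras.
* Gambheera and Popescu [GP, Theorem 2.2] extended this to towers of compact local rings, when $X$ is killed by an element $f$ with $R/fR$ Noetherian of dimension at most one.
* Popescu and Yin [PY, Theorem 5.1] treated $R=\mathcal O[[T_1,T_2,\dots]]$, where $\mathcal O$ is a finite product of compact local rings of residue characteristic $p$, each finite and free over a principal ideal domain. For $R_{n,m}=\mathcal O[[T_1,\dots,T_n]]/((1+T_j)^{p^m}-1)_{j\le n}$ they proved
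$$\overline{\operatorname{Fitt}^0_R(X)}=\varprojlim\operatorname{Fitt}^0_{R_{n,m}}(A_{n,m}).$$
The closure can be omitted if $X$ is finitely presented. They also treat finitely many variables, and remark that their results hold for higher Fitting ideals.

The last theorem is the strongest general result we know of. More recently, Kumar [K] passed to the limit for a particular tower of quadratically presented modules over a horizontal Iwasawa algebra.

Each of the three common hypotheses is restrictive. Integral completed group rings $\mathbb Z[[G]]$ (see [BKL]) are not compact. Capitulation makes the transition maps between duals of class groups non-surjective. Limits of class groups in $\mathbb Z_p^{\mathbb N}$-extensions of function fields are often not finitely generated [BDL].

### 1.2. Setting

We work in either of two cases. In neither are the maps $A_j\to A_i$ assumed surjective.

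**(N)** $I=\{1,2,\dots\}$, each $R_n$ is Noetherian, each $A_n$ is finitely generated over $R_n$, and $\varprojlim^1A_n=0$. The $R_n$ and $A_n$ are discrete.

**(C)** $I$ is arbitrary, the $R_i$ are profinite rings, the $A_i$ are profinite modules, and all maps are continuous.

Both $R$ and $X$ carry the inverse limit topology. The condition $\varprojlim^1A_n=0$ holds if the tower is surjective, or more generally Mittag-Leffler. It is automatic if the $A_n$ have finite length or the $R_n$ are complete local rings (§2).

Call an open ideal $J\subset R$ a *test ideal* if $R/J$ is Artinian and local. For a topological $R$-module $M$ and $r\ge0$, put
$$M(J)=M/\overline{JM},\qquad \Phi^r_J(M)=\operatorname{Fitt}^r_{R/J}M(J).$$
Here all Fitting ideals of a module over an Artinian local ring are defined to be $0$ if the module is not finitely generated. Finally put
$$\mathcal F^r_R(M)=\{x\in R:\ x\bmod J\in\Phi^r_J(M)\text{ for every test ideal }J\}.$$
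By Theorem A(1), this extends the closure of the Fitting ideal to limits that are not finitely generated.

### 1.3. New results

In Theorems A, B and C, assume (N) or (C) and fix $r\geq 0$.

**Theorem A.**

1. *If $X$ is finitely generated, then $X(J)=X/JX$ for every test ideal $J$, and $\mathcal F^r_R(X)=\overline{\operatorname{Fitt}^r_R(X)}$.*
2. *For arbitrary $X$ and every test ideal $J$, we have for all sufficiently large $i$*
$$\Phi^r_J(A_i)=\sum_{a+b=r}\Phi^a_J(X)\,\Phi^b_J(C_i).\tag{1}$$

Write $F_i=\mathcal F^r_{R_i}(A_i)$. Apply Theorem A(1) to a constant system. It shows that $F_i$ is the ordinary ideal $\operatorname{Fitt}^r_{R_i}(A_i)$ in case (N), and also in case (C) when $A_i$ is finitely presented. The $F_i$ need not form an inverse system, so we consider
$$L=\{\theta=(\theta_i)\in R:\ \theta_i\in F_i\text{ for all large }i\}.$$
If $R$ is local with maximal ideal $\mathfrak m$, write $\mu(M)=\dim_{R/\mathfrak m}M(\mathfrak m)$.

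**Theorem B.**

1. *If $\theta\in R$ and $\theta_i\in F_i$ for a cofinal set of $i$, then $\theta\in\mathcal F^r_R(X)$. In particular $L\subseteq \mathcal F^r_R(X)$.*
2. *If the transition maps of $(A_i)$ are surjective, then $\mathcal F^r_R(X)=\varprojlim F_i$.*
3. *Let $R$ be local and $X$ finitely generated, with $\operatorname{Fitt}^r_R(X)\ne0$. Then $L=\mathcal F^r_R(X)$ if and only if*
$$\mu(C_i)\le\max\{0,\ r-\mu(X)\}\quad\text{for all large }i.$$
*For $r=0$, this says exactly that the transition maps are eventually surjective.*
4. *In case (C) with $R$ local, $\mathcal F^r_R(X)\neq0$ implies that $X$ is finitely generated.*

Thus, when the zeroth Fitting ideal is nonzero over a local ring, eventual surjectivity is necessary for equality. It is not needed for the inclusion that carries finite-level elements to the limit.

Theorems A(1) and B(2) contain the three theorems of §1.1. They also give
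$$\overline{\operatorname{Fitt}^r_R(X)}=\varprojlim\operatorname{Fitt}^r_{R_n}(A_n)$$
for every surjective tower with finitely generated limit over **any** surjective tower of Noetherian rings. This covers:

* every Noetherian ring, viewed as a constant tower, where no closure is needed;
* $\mathcal O[[T_1,T_2,\dots]]=\varprojlim\mathcal O[[T_1,\dots,T_n]]$ for every Noetherian ring $\mathcal O$;
* $\mathcal O[[G]]$ for every Noetherian $\mathcal O$ and every countably based abelian profinite group $G$, such as $\mathbb Z[[G]]$ and $\mathbb F_q[t][[G]]$.

The next two theorems concern the closure.

**Theorem C.** *Let $X$ be finitely generated. In case (N), assume also that the maximal spectra $\operatorname{Max}(R_n)$ have bounded dimension. If the ideal $\mathcal F^r_R(X)$ is finitely generated, then $\operatorname{Fitt}^r_R(X)=\mathcal F^r_R(X)$.*

The dimension condition holds for $\mathcal O[[T_1,T_2,\dots]]$ and $\mathcal O[[G]]$ whenever $\dim\mathcal O<\infty$. In the setting of [PY], finite generation of $\mathcal F^r_R(X)$ is strictly weaker than finite presentation of $X$ (Example 7.1). Corollary 5.1 gives finite-level criteria for it.

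**Theorem D.** *Let $\mathcal O$ be a complete Noetherian local ring with finite residue field $k$, and give $\Lambda=\mathcal O[[T_1,T_2,\dots]]$ its profinite topology. Let $X$ be a profinite $\Lambda$-module that is finitely generated over some subring $\mathcal O[[T_1,\dots,T_n]]$. Then $\operatorname{Fitt}^r_\Lambda(X)$ is closed if and only if $X$ can be generated over $\Lambda$ by $r+1$ elements.*

In particular, the Popescu–Yin theorem is false without the closure, already for the constant system $A_{n,m}=k^2$.

Section 7 shows that the Noetherian, countability and $\varprojlim^1$ hypotheses in (N) cannot be dropped, and neither can the dimension bound in Theorem C.

## 2. Preliminaries

**Fitting ideals.** If $M=S^t/K$, then $\operatorname{Fitt}^r_S(M)$ is generated by the $(t-r)$-minors of matrices with columns in $K$. It equals $S$ for $r\ge t$. We use the following standard facts [No, Chapter 3].

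* **(F1)** Fitting ideals commute with base change and increase with $r$.
* **(F2)** If $M\to M'$ is onto, then $\operatorname{Fitt}^r(M)\subseteq\operatorname{Fitt}^r(M')$.
* **(F3)** $\operatorname{Fitt}^r(M\oplus M')=\sum_{a+b=r}\operatorname{Fitt}^a(M)\operatorname{Fitt}^b(M')$.
* **(F4)** Let $(S,\mathfrak n)$ be local and $\mu(M)=\dim M/\mathfrak nM$. Then $\operatorname{Fitt}^r(M)=S$ if and only if $r\geq\mu(M)$. For $1\le r\le\mu(M)$ we have $\operatorname{Fitt}^{r-1}(M)\subseteq\mathfrak n\operatorname{Fitt}^r(M)$. Hence $\operatorname{Fitt}^r(M)\subseteq\mathfrak n^{\max(0,\mu(M)-r)}$.

For (F4), take $t=\mu(M)$, so that $K\subseteq\mathfrak nS^t$, and expand minors along a column.

Over an Artinian local ring, $M$ is finitely generated if and only if $\mu(M)<\infty$. With our convention, (F2) and (F3) hold for all modules over such a ring.

**Profinite modules.** We use Pontryagin duality and the following facts [RZ, Chapters 1 and 5]. Finitely generated submodules of profinite modules are closed. A nonzero profinite module has a finite simple continuous quotient, and this is killed by an open maximal ideal. The limit of a surjective system of profinite modules maps onto each term.

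**Towers.** For a tower $(B_n)$ with transition maps $\varphi$, the groups $\varprojlim B_n$ and $\varprojlim^1B_n$ are the kernel and cokernel of
$$\delta:\prod B_n\to\prod B_n,\qquad (b_n)\mapsto(b_n-\varphi(b_{n+1})).$$
Vanishing of $\varprojlim^1$ passes to quotient towers. It holds for Mittag-Leffler towers, and so for towers of modules of finite length [W, §3.5].

It also holds for every tower of finitely generated modules $A_n$ over complete Noetherian local rings $(R_n,\mathfrak m_n)$ as in §1. Indeed, $\delta$ is surjective on $\prod_nA_n/\mathfrak m_n^eA_n$ for each $e$, and its kernels form a surjective tower in $e$. Both assertions follow from the finite length case. Passing to the limit over $e$ shows that $\delta$ is surjective on $\prod A_n$.

**Closures.** For a finitely generated module $M$ over a Noetherian ring, Krull's intersection theorem gives
$$\bigcap_{\mathfrak m\text{ maximal}}\ \bigcap_{e\geq1}\mathfrak m^eM=0.\tag{2}$$

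**Lemma 2.1.** *For every ideal $F\subseteq R$ we have $\overline F=\bigcap_J(F+J)$, where $J$ runs over the test ideals.*

*Proof.* The closure of $F$ is the intersection of the ideals $F+\mathfrak b$ with $\mathfrak b$ an open ideal. In both cases $R/\mathfrak b$ is Noetherian. Apply (2) to the $R/\mathfrak b$-module $R/(F+\mathfrak b)$. ∎

Every open ideal contains $\mathfrak a_i$ for all large $i$. The test ideals of $R_i$ are the ideals $J/\mathfrak a_i$, for test ideals $J\supseteq\mathfrak a_i$ of $R$.

## 3. Reduction modulo a test ideal

The next lemma replaces compactness. It extends Emerton's lemma as used in [PY, §1.2], where the $B_n$ have finite length. The use of Tor is standard; compare [St, Tag 0912].

**Lemma 3.1.** *Let $S$ be Noetherian and $\mathfrak b\subseteq S$ an ideal. Let $(B_n)$ be a tower of finitely generated $S$-modules with $\varprojlim^1B_n=0$ and limit $Y$. Then*
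$$Y/\mathfrak bY\longrightarrow\varprojlim B_n/\mathfrak bB_n$$
*is surjective. It is bijective if $S/\mathfrak b$ is Artinian.*

*Proof.* By hypothesis, the sequence
$$0\to Y\to\prod B_n\xrightarrow{\ \delta\ }\prod B_n\to0$$
is exact. The module $S/\mathfrak b$ has a resolution by free modules of finite rank, so $\operatorname{Tor}^S_j(-,S/\mathfrak b)$ commutes with products for every $j\geq 0$. The long exact sequence of Tor therefore gives an exact sequence
$$0\to{\varprojlim}^1\operatorname{Tor}^S_1(B_n,S/\mathfrak b)\to Y/\mathfrak bY\to\varprojlim B_n/\mathfrak bB_n\to0.$$
If $S/\mathfrak b$ is Artinian, the Tor modules have finite length, so the left term vanishes. ∎

**Proposition 3.2.** *Assume (N) or (C), and let $J$ be a test ideal. Then $X(J)\to\varprojlim A_i(J)$ is bijective. If $X$ is finitely generated, then $JX$ is closed in $X$.*

*Proof in case (C).* For a profinite module $M$, the Pontryagin dual of $M(J)$ is the submodule $M^\vee[J]$ of elements killed by $J$. Since $X^\vee=\varinjlim A_i^\vee$, we must show that the injection
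$$\varinjlim (A_i^\vee[J])\to(\varinjlim A_i^\vee)[J]$$
is onto. Suppose the image of $d\in A_i^\vee$ in the direct limit is killed by $J$. The set $Jd$ is compact and discrete, hence finite. So it maps to zero in some $A_j^\vee$, as required.

If $x_1,\dots,x_t$ generate $X$, then $JX=\sum Jx_j$ is compact, hence closed.

*Proof in case (N).* Put
$$X_m=\varprojlim_nA_n/\mathfrak a_mA_n,\qquad Y_J=\varprojlim_nA_n/JA_n.$$
Interchanging limits gives $X=\varprojlim X_m$. The tower defining $X_m$ consists of finitely generated $R_m$-modules and has vanishing $\varprojlim^1$. By Lemma 3.1 over $R_{m+1}$, the map
$$u_m:X_{m+1}/\mathfrak a_mX_{m+1}\to X_m$$
is onto. Hence $X\to X_m$ is onto for each $m$. By Lemma 3.1 over $R_m$,
$$X_m/JX_m\xrightarrow{\ \sim\ }Y_J\qquad\text{whenever }J\supseteq\mathfrak a_m.\tag{3}$$

Thus $X\to Y_J$ is onto, and for all large $m$ its kernel is
$$JX+\ker(X\to X_m)\ \subseteq\ JX+\ker(X\to A_m).$$
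So the kernel lies in $\overline{JX}$. It is closed and contains $JX$, so it equals $\overline{JX}$. This proves the first assertion.

Now let $X$ be finitely generated. Then so is each $X_m$. By (3) for $m$ and $m+1$, the map $u_m$ is bijective modulo every test ideal containing $\mathfrak a_m$. Applying (2) to its source shows that $u_m$ is injective.

Choose a surjection $R^t\to X$ with kernel $K$, and put $K_m=\ker(R_m^t\to X_m)$. Then $K=\varprojlim K_m$. Bijectivity of $u_m$ says that $K_{m+1}\to K_m$ is onto. Therefore $K\to K_m$ is onto, which means that $X/\mathfrak a_mX=X_m$. By (3), the kernel of $X\to Y_J$ is $JX$. Hence $JX=\overline{JX}$. ∎

## 4. Proofs of Theorems A and B

In general the Fitting ideal of a module is not contained in that of a submodule. This is the obstacle when the transition maps are not surjective. Over an Artinian ring it is removed by the following splitting.

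**Lemma 4.1.** *Let $S$ be Artinian local, and let $(B_i)_{i\in I}$ be any directed inverse system of $S$-modules, with limit $Y$. Then either $\mu(B_i)\to\infty$, or $Y\to B_i$ is split injective for all large $i$.*

*Proof.* Suppose that $\mu(B_i)$ does not tend to infinity. Then there is a cofinal subset $I'\subseteq I$ on which $\mu(B_i)$ is bounded, and hence so is the length of $B_i$.

For $i\in I'$, the images of $B_j\to B_i$ stabilize, for large $j\in I$, to a submodule $B_i'$. The modules $B_i'$ with $i\in I'$ form a surjective system with limit $Y$. Choose $i_0\in I'$ such that $B'_{i_0}$ has maximal length. Then $B'_i\to B'_{i_0}$ is bijective for all $i\ge i_0$ in $I'$. So the projection $Y\to B'_{i_0}$ is bijective.

For all large $i\in I$, the image of $B_i\to B_{i_0}$ is $B'_{i_0}$. The composite $B_i\to B'_{i_0}\cong Y$ is then a retraction of $Y\to B_i$. ∎

**Proof of Theorem A.** (1) By Proposition 3.2, $X(J)=X/JX$. By (F1), $\Phi^r_J(X)$ is the image of $\operatorname{Fitt}^r_R(X)$ in $R/J$. Now apply Lemma 2.1.

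(2) Put $S=R/J$, with maximal ideal $\mathfrak n$, and choose $e$ with $\mathfrak n^e=0$. Put $B_i=A_i(J)$, $Y=X(J)$ and $D_i=C_i(J)$. Proposition 3.2 gives $Y=\varprojlim B_i$. The sequence
$$Y\to B_i\to D_i\to0$$
is exact. This is clear in case (N). In case (C) it holds because continuous images of closed submodules are closed.

If $Y\to B_i$ is split injective for large $i$, then $B_i\cong Y\oplus D_i$, and (1) follows from (F3).

Otherwise Lemma 4.1 gives, for all large $i$,
$$\mu(Y)+\mu(D_i)\ge\mu(B_i)\ge r+e.$$
By (F4) and our convention, $\operatorname{Fitt}^r(B_i)=0$. For the same reason, $\operatorname{Fitt}^a(Y)\operatorname{Fitt}^b(D_i)\subseteq\mathfrak n^e=0$ whenever $a+b=r$. So both sides of (1) vanish. ∎

**Proof of Theorem B.** (1) Fix a test ideal $J$. Choose $i$ in the given cofinal set so large that $\mathfrak a_i\subseteq J$ and formula (1) holds. Since Fitting ideals increase with their index,
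$$\theta\bmod J\in\Phi^r_J(A_i)\subseteq\Phi^r_J(X).$$
As $J$ was arbitrary, $\theta\in\mathcal F^r_R(X)$.

(2) In both cases every map $X\to A_i$ is onto. By (F2),
$$\Phi^r_J(X)\subseteq\Phi^r_J(A_j)\subseteq\Phi^r_J(A_i)$$
for all $J$ and all $j\ge i$. So the $F_i$ form an inverse system whose limit contains $\mathcal F^r_R(X)$. Part (1) gives the reverse inclusion.

(3) For $M=X$, $A_i$ or $C_i$ and every test ideal $J$, we have $M(J)/\mathfrak mM(J)=M(\mathfrak m)$. For $X$ this follows from Theorem A(1), and for discrete modules it is clear. For profinite modules it holds because $\mathfrak m/J$ is finite, so that $\mathfrak mM(J)$ is closed. Thus $\mu(M(J))=\mu(M)$.

*Suppose $r\ge\mu(X)$.* Then $\mathcal F^r_R(X)=R$. By (F4), $L=R$ if and only if $\mu(A_i)\le r$ for all large $i$. We always have $\mu(A_i)\le\mu(X)+\mu(C_i)$. If $\mu(A_i)$ is eventually bounded, then equality holds for large $i$, by Proposition 3.2 and Lemma 4.1 with $J=\mathfrak m$. Hence $L=R$ if and only if $\mu(C_i)\le r-\mu(X)$ for all large $i$.

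*Suppose $r<\mu(X)$.* If $\mu(C_i)=0$ for large $i$, then $C_i=0$ for large $i$, by Nakayama's lemma or its profinite version. Then (F2) gives $\mathcal F^r_R(X)\subseteq L$, and part (1) gives equality.

Conversely, suppose that $\mu(C_i)>0$ for a cofinal set of $i$. By Lemma 2.1 the test ideals have zero intersection, so we can choose $J$ with $\Phi:=\Phi^r_J(X)\neq0$. By (F4), $\Phi^a_J(X)\subseteq\mathfrak m\Phi$ for $a<r$, and $\Phi^0_J(C_i)\subseteq\mathfrak m/J$ for $i$ in the cofinal set. Formula (1) then gives $\Phi^r_J(A_i)\subseteq\mathfrak m\Phi$ for cofinally many $i$.

So the image of $L$ in $R/J$ lies in $\mathfrak m\Phi$, which is strictly smaller than $\Phi$. But the image of $\mathcal F^r_R(X)$ is $\Phi$. Hence $L\neq\mathcal F^r_R(X)$.

For $r=0$, the condition says that $X\to A_i$ is onto for all large $i$. In both cases this is equivalent to eventual surjectivity of the transition maps.

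(4) Some $\Phi^r_J(X)$ is nonzero, so $X(J)$ and its quotient $X(\mathfrak m)$ are finite. Lifts of generators of $X(\mathfrak m)$ generate a closed submodule $X'\subseteq X$. The profinite module $X/X'$ has no finite simple continuous quotient, so it is zero. ∎

## 5. Proof of Theorem C

Write $X=R^t/K$. The submodule $K$ is closed, because $R^t\to X$ is continuous. Put $F=\operatorname{Fitt}^r_R(X)$ and $H=\overline F$, and suppose that $H$ is generated by $\nu\geq1$ elements. We may assume that $s=t-r\ge1$, since otherwise $F=R$.

Put $q=\nu s$. View $\mathbf v\in K^q$ as a $t\times q$ matrix, and let $\Delta(\mathbf v)\subseteq F$ be the ideal generated by its $s$-minors. Let $\Omega$ be the set of open maximal ideals of $R$. Call $\mathbf v$ *good at* $\mathfrak m\in\Omega$ if
$$\Delta(\mathbf v)+\mathfrak mH=H.$$

**Step 1: one maximal ideal.** The closed ideal $H$ is the limit of its images in the $R_i$. These images form a surjective system of type (N) or (C). By Proposition 3.2 applied to this system, $\mathfrak mH$ is closed.

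As $\mathfrak b$ runs over the open ideals, the images of $H\cap\mathfrak b$ in $H/\mathfrak mH$ therefore form a downward directed family of subspaces with zero intersection. Since $H/\mathfrak mH$ has dimension at most $\nu$, one of them is zero. So $\mathfrak mH$ is open in $H$, and $F+\mathfrak mH=H$ by density.

It follows that $H/\mathfrak mH$ is spanned by $\nu$ minors. They involve at most $q$ columns from $K$. Hence some $\mathbf v_{\mathfrak m}\in K^q$ is good at $\mathfrak m$.

An $s$-minor formed from one column in $\overline{\mathfrak mK}$ and $s-1$ columns in $K$ lies in $\overline{\mathfrak mF}\subseteq\mathfrak mH$. By multilinearity, for $\mathbf v\in K^q$,
$$\mathbf v\equiv\mathbf v_{\mathfrak m}\ \bmod (\overline{\mathfrak mK})^q\quad\Longrightarrow\quad\mathbf v\text{ is good at }\mathfrak m.\tag{4}$$

**Step 2: case (C).** By the Chinese remainder theorem, any finitely many of the congruences in (4) have a common solution. Since $K^q$ is compact, some $\mathbf v$ satisfies all of them. The ideal $\Delta(\mathbf v)$ is finitely generated, hence closed. The profinite module $H/\Delta(\mathbf v)$ has no finite simple continuous quotient. So $H=\Delta(\mathbf v)\subseteq F$.

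From now on assume (N). Put $\mathfrak a_0=R$, $\Omega_0=\varnothing$ and $\Omega_n=\operatorname{Max}(R_n)$. Then $\Omega=\bigcup\Omega_n$, each $\Omega_n$ is a Noetherian space, and $\Omega_{n-1}$ is closed in $\Omega_n$.

**Step 3: interpolation.** *If $P\subseteq\Omega$ meets each $\Omega_n$ in a finite set, then some $\mathbf v\in K^q$ is good at every point of $P$.*

The ideal $\mathfrak a_{n-1}$ and the ideals in $P_n=P\cap(\Omega_n\setminus\Omega_{n-1})$ are pairwise comaximal. Starting from $\mathbf v^{(0)}=0$, we can therefore choose $\mathbf v^{(n)}\in K^q$ with
$$\mathbf v^{(n)}\equiv\mathbf v^{(n-1)}\bmod\mathfrak a_{n-1}K^q,\qquad \mathbf v^{(n)}\equiv\mathbf v_{\mathfrak m}\bmod\mathfrak mK^q\quad(\mathfrak m\in P_n).$$
The sequence converges in $K^q$, because $K$ is closed in the complete module $R^t$. Its limit satisfies the congruence in (4) for every $\mathfrak m\in P$.

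**Step 4: lowering the dimension.** We adapt Forster's argument [Fo], applying it at all levels at once. For a finitely generated ideal $F'\subseteq F$, put
$$Z=Z(F')=\{\mathfrak m\in\Omega:F'+\mathfrak mH\ne H\}.$$
The set $Z\cap\Omega_n$ is closed in $\Omega_n$, being the support there of the finitely generated $R_n$-module $H/(F'+\mathfrak a_nH)$.

For each $n$ and each irreducible component of $Z\cap\Omega_n$ not contained in $\Omega_{n-1}$, choose a point of that component outside $\Omega_{n-1}$. The set $P$ of chosen points meets each $\Omega_n$ in a finite set. A component of $Z\cap\Omega_n$ contained in $\Omega_{n-1}$ is a component of $Z\cap\Omega_{n-1}$. By induction, $P$ meets every component of every $Z\cap\Omega_n$.

Take $\mathbf v$ as in Step 3, and replace $F'$ by $F'+\Delta(\mathbf v)$. The new set $Z$ is contained in the old one and avoids $P$. So the dimension of every nonempty $Z\cap\Omega_n$ drops.

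Start with $F'=0$. Since the dimensions of the $\Omega_n$ are bounded, finitely many repetitions give an ideal $F'=(g_1,\dots,g_l)\subseteq F$ with $Z(F')=\varnothing$. By Nakayama's lemma, $H=F'+\mathfrak a_nH$ for all $n$.

**Step 5: summation.** Multiplying $H=F'+\mathfrak a_{n+1}H$ by $\mathfrak a_n$ gives
$$\mathfrak a_nH\subseteq\mathfrak a_nF'+\mathfrak a_{n+1}H\qquad(n\ge0).$$
So every $h\in H$ is a convergent sum $\sum_{n\ge0}\sum_{j=1}^lc_{nj}g_j$ with $c_{nj}\in\mathfrak a_n$. Each series $\sum_nc_{nj}$ converges in $R$. Therefore $h\in F'\subseteq F$. ∎

**Corollary 5.1.** *Suppose that $X$ is finitely generated and that the transition maps are surjective. Then $\operatorname{Fitt}^r_R(X)=\varprojlim F_i$, without closure, in each of the following situations.*

1. *Case (C) holds, and each $F_i$ is generated by $\nu$ elements, with $\nu$ independent of $i$.*
2. *Case (N) holds with the dimension bound, and $F_n=\theta_nR_n$ for a compatible sequence $\theta=(\theta_n)$ of non-zero-divisors.*

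*Proof.* By Theorems B(2) and C, it suffices to show that $H=\varprojlim F_i$ is finitely generated.

(1) By Theorem A, the images of $H$ and $F_i$ modulo a given test ideal agree for large $i$. Every finite discrete quotient of $R$ is a product of quotients by test ideals. So the image of $H$ in each such quotient is generated by $\nu$ elements. By compactness of $H^\nu$, some $\nu$ elements generate $H$ modulo every open ideal. The ideal they generate is closed, so it is $H$.

(2) If $(\theta_ny_n)_n\in H$, then the $y_n$ are compatible by cancellation. Hence $H=\theta R$. ∎

## 6. Proof of Theorem D

We use a standard example of a form of infinite strength; compare [ESS].

**Lemma 6.1.** *Let $k$ be a field and $\mathfrak n$ the maximal ideal of $\varprojlim_n k[[U_1,\dots,U_n]]$. For $s\ge2$ and $c_j\in k^\times$, the element*
$$f=\sum_{j\ge0}c_j\,U_{js+1}U_{js+2}\cdots U_{js+s}$$
*lies in the closure of $\mathfrak n^s$ but not in $\mathfrak n^s$.*

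*Proof.* The partial sums lie in $\mathfrak n^s$ and converge to $f$.

Suppose $f\in\mathfrak n^s$. Then $f$ is a finite sum of products of $s$ elements of $\mathfrak n$. Taking homogeneous parts of degree $s$ gives
$$f=\sum_{a=1}^\nu\ell_{a1}\cdots\ell_{as},$$
where the $\ell_{ab}$ are possibly infinite linear forms. By the product rule, every $\partial f/\partial U_h$ lies in the $k$-span of the $\nu s$ products $\prod_{b'\ne b}\ell_{ab'}$. But these derivatives are nonzero multiples of infinitely many distinct monomials, a contradiction. ∎

**Proof of Theorem D.** Write $X=\Lambda^t/K$ with $t=\mu(X)$. If $t\le r$, the Fitting ideal is $\Lambda$. If $t=r+1$, it is the sum of the $t$ coordinate projections of the compact module $K$, so it is closed.

Suppose $s=t-r\ge2$. Let $\mathfrak m_j$ be the maximal ideal of $\Lambda_j=\mathcal O[[T_1,\dots,T_j]]$. Since $\mathfrak m_n$ is finitely generated, $\mathfrak m_nX$ is closed. So $X/\mathfrak m_nX$ is a finite discrete $\Lambda$-module. Its annihilator is open, and hence contains $\mathfrak b=\ker(\Lambda\to\Lambda_m)$ for some $m\ge n$.

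Let
$$\pi:\Lambda\to E=k[[T_{m+1},T_{m+2},\dots]]$$
be the continuous surjection that kills $\mathfrak m_m$. Then $\pi(\mathfrak b)$ is the maximal ideal $\mathfrak n$ of $E$. The module $X\otimes_\Lambda E$ is a quotient of $X/\mathfrak m_nX$, so it is killed by $\mathfrak n$. It is therefore isomorphic to $X\otimes_\Lambda k=k^t$. By (F1) and (F3),
$$\pi\bigl(\operatorname{Fitt}^r_\Lambda(X)\bigr)=\operatorname{Fitt}^r_E(k^t)=\mathfrak n^s.$$
If $\operatorname{Fitt}^r_\Lambda(X)$ were closed, this image would be compact, hence closed. That contradicts Lemma 6.1. ∎

## 7. Sharpness

**Example 7.1 (Theorem C goes beyond finite presentation).** In case (C), a finitely presented module has finitely generated, hence closed, Fitting ideals. So it satisfies the hypothesis of Theorem C.

The converse fails. Let $\Lambda$ be as in Theorem D, with maximal ideal $\mathfrak m$. Put $x=T_1$, $y=T_2$ and $\mathfrak b=(x^2,y^2)+xy\,\mathfrak m$, which is a closed ideal. The profinite module $X=\Lambda/\mathfrak b\oplus\Lambda/(x,y)$ has
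$$\operatorname{Fitt}^0(X)=\mathfrak b\cdot(x,y)=(x,y)^3.$$
This ideal is finitely generated and closed. However, $\mathfrak b/(x^2,y^2)$ is isomorphic to the maximal ideal of $\mathcal O[[T_3,T_4,\dots]]$, which is not finitely generated. So $X$ is not finitely presented.

In the next three examples the ring is constant and discrete. Each drops one hypothesis of (N), has finitely generated limit, and satisfies $\bigcap_i\operatorname{Fitt}^r(A_i)\not\subseteq\operatorname{Fitt}^r(X)$.

**Example 7.2 (vanishing of $\varprojlim^1$).** Let $S=\mathbb Z[x,y,z]$, $\mathfrak p=(x,y,z)$ and $\mathfrak m=(3,x,y,z)$. Let $A_n=S/\mathfrak m\mathfrak p$, with transition maps given by multiplication by $4$. As a group, $A_n=\mathbb Z\oplus\mathbb F_3^3$. So $X=\mathfrak p/\mathfrak m\mathfrak p\cong(S/\mathfrak m)^3$. The element $3x$ lies in $\operatorname{Fitt}^0(A_n)=\mathfrak m\mathfrak p$ for all $n$, but not in $\operatorname{Fitt}^0(X)=\mathfrak m^3$.

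**Example 7.3 (Noetherian levels).** Let $S=\mathbb Z_p[[T_1,T_2,\dots]]$, taken discrete, and let $\mathfrak b=\ker(S\to\mathbb Z_p)$. The surjective tower $A_n=(S/(\mathfrak b,p^n))^{\oplus2}$ has limit $X=(S/\mathfrak b)^{\oplus 2}$. For every $n$,
$$f=\sum_{j\geq0}p^jT_{2j+1}T_{2j+2}\ \in\ \mathfrak b^2+p^n\mathfrak b\ \subseteq\ \operatorname{Fitt}^0(A_n).$$
By Lemma 6.1 over $\mathbb Q_p$, we have $f\notin\mathfrak b^2=\operatorname{Fitt}^0(X)$.

**Example 7.4 (countability).** Let $S=\mathbb C[x,y,z]$. For finite sets $D\subset\mathbb C^\times$, ordered by inclusion, put $f_D=\prod_{c\in D}(x-c)(y-c)$. We claim that the injection $S\to\varprojlim S/f_DS$ is onto. The argument is the classical one for separately polynomial functions [Pa].

An element of the limit gives polynomials $P_c(y,z)$ on the planes $x=c$ and $Q_d(x,z)$ on the planes $y=d$. They satisfy $P_c(d,z)=Q_d(c,z)$ for all $c,d\ne0$. Since $\mathbb C^\times$ is uncountable, there are an integer $\nu$ and an infinite set $W$ with $\deg_xQ_d\le\nu$ for $d\in W$.

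By interpolation, choose $P\in S$ with $\deg_xP\le\nu$ and $P(c,y,z)=P_c$ for $c=1,\dots,\nu+1$. Then $P(x,d,z)=Q_d$ for $d\in W$. As $W$ is infinite, it follows that $P(c,y,z)=P_c$ for all $c\neq0$. Hence $P(x,d,z)=Q_d$ for all $d\neq 0$. Since each $f_D$ is squarefree, $P$ represents the given element. This proves the claim.

Now let $X$ be the kernel of $(x,y,z):S^3\to S$, and put $A_D=X/f_DX$. The Koszul complex gives $X\cong S^3/S\cdot(x,y,z)$. That complex becomes exact over $S/f_DS$, where $x,y,z$ generate the unit ideal. Therefore
$$A_D=\ker\bigl((S/f_DS)^3\to S/f_DS\bigr).$$
By the claim, the surjective system $(A_D)$ has limit $X$. But $\operatorname{Fitt}^2_S(X)=(x,y,z)$, whereas $\operatorname{Fitt}^2_S(A_D)=(x,y,z,f_D)=S$ for all $D$.

**Example 7.5 (the dimension bound in Theorem C).** We use Swan's line bundles [Sw]. For $j\ge1$, let $S_j$ and $V_j$ be the even and odd parts of the domain $\mathbb R[x_0,\dots,x_j]/(\sum x_a^2-1)$. The ring $S_j$ is Noetherian and $V_j^2=S_j$. So the ideal $\mathfrak b_j=x_0V_j$ satisfies $\mathfrak b_j^2=x_0^2S_j$.

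Put $R_n=\prod_{j\le n}S_j$ and $A_n=\prod_{j\le n}(S_j/\mathfrak b_j)^{\oplus2}$. Then $X=(R/\mathfrak b)^{\oplus2}$ with $\mathfrak b=\prod_j\mathfrak b_j$. The closure of $\operatorname{Fitt}^0(X)=\mathfrak b^2$ is the principal ideal generated by $\theta=(x_0^2)_j$.

Suppose $\theta$ were a sum of $\nu$ products of two elements of $\mathfrak b$. In the component $j=\nu$, cancelling $x_0^2$ would give $1=\sum_{a=1}^\nu u_av_a$ with $u_a,v_a\in V_\nu$. Then $(u_1,\dots,u_\nu)$ would be an odd continuous map from the $\nu$-sphere to $\mathbb R^\nu$ with no zero. This contradicts the Borsuk–Ulam theorem. So $\operatorname{Fitt}^0(X)$ is not closed, although its closure is principal.
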